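# Irreducible representations in which every nilpotent subgroup has a fixed vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balanov, Muzychuk and Wu proved that a finite group is non-solvable if and only if it has a non-trivial irreducible complex representation in which every Sylow subgroup has a non-zero fixed vector. We prove that "Sylow subgroup" can be replaced by "nilpotent subgroup", and that the kernel can be taken to be exactly the solvable radical. The statement fails for supersolvable subgroups. We also prove their conjecture that a simple group all of whose irreducible representations have trivial α-characteristic is sporadic.

## 1. Introduction

Groups are finite and modules are complex and finite-dimensional, unless stated otherwise. For a $G$-module $V$, let $\alpha(V)$ be the greatest common divisor of the lengths of the $G$-orbits on $V\setminus\{0\}$. It is the modulus in the congruence principle for degrees of equivariant maps. We have $\alpha(V)=1$ if and only if $V^P\ne0$ for every Sylow subgroup $P$ of $G$.

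### Previous results

The main theorem of Balanov, Muzychuk and Wu [BMW] is:

> $G$ is non-solvable if and only if $\alpha(V)=1$ for some non-trivial irreducible $G$-module $V$.

Its proof rests on the Sylow product criterion for solvability of Kaplan and Levy [KL]. Closely related character-theoretic criteria are due to Gallagher [Ga] and Levy [Le]. Guralnick and Tiep [GT] showed that products of three Sylow subgroups already detect solvability. For one prime at a time, Dolfi, Tiep and Zeng [DTZ] construct irreducible characters with Sylow-fixed vectors and additional rationality and vanishing properties.

These results concern subgroups of prime-power order. Fixed vectors of arbitrary cyclic subgroups have been studied for particular families of groups, under the name *unisingular representations*; see [Za]. I know of no earlier existence theorem for all non-solvable groups, even for cyclic subgroups.

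### New results

Call a $G$-module $V$ **nil-fixing** if $V^H\neq0$ for every nilpotent subgroup $H\le G$.

**Theorem A.** *For a normal subgroup $N$ of $G$, the following are equivalent.*

* *(a) $G/N$ has no non-trivial solvable normal subgroup.*
* *(b) $N$ is the kernel of an irreducible $G$-module $V$ with $\alpha(V)=1$.*
* *(c) $N$ is the kernel of an irreducible nil-fixing $G$-module.*

*In particular, $G$ is non-solvable if and only if it has a non-trivial irreducible nil-fixing module. Every group with trivial solvable radical has a faithful irreducible nil-fixing module.*

The new content is (a)⇒(c). It improves the theorem of [BMW] in two ways: one irreducible module serves all nilpotent subgroups, and its kernel can be prescribed.

**Sharpness.** Let $V$ be the 5-dimensional augmentation module of $S_5=\mathrm{PGL}_2(5)$ acting on six points. Then $\alpha(V)=1$, but a transitive cyclic subgroup of order 6 has no fixed vector. So being nil-fixing is strictly stronger than having $\alpha=1$. Moreover, $V$ is the only non-trivial irreducible module in which the point stabilizer $5{:}4$ has a fixed vector. Hence "nilpotent" cannot be replaced by "supersolvable", or even by "metacyclic".

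**Corollary B.** *Let $H_1,\dots,H_k$ be nilpotent subgroups of $G$ and let $N\trianglelefteq G$. Suppose that, for every choice of conjugates $H_i'$ of the $H_i$, the number of factorizations $g=h_1\cdots h_k$ with $h_i\in H_i'$ depends only on $gN$. Then $N$ is solvable.*

For $N=G$ this contains both the Sylow product criterion and the Kegel–Wielandt theorem that a product of two nilpotent groups is solvable.

The next result is the conjecture stated in [BMW, §5.3].

**Theorem C.** *If $S$ is simple and $\alpha(V)=1$ for every irreducible $S$-module $V$, then $S$ is one of the 26 sporadic groups.*

The proofs use the classification of finite simple groups, standard facts about groups of Lie type [Ca, GLS, KlL], and data from [ATLAS] that are stated where needed. No computer calculation is used.

## 2. Reduction to simple groups

For a non-abelian simple group $S$, write $A=\operatorname{Aut}(S)$. Call $S$ **good** if some non-trivial $\theta\in\operatorname{Irr}(S)$ extends to the character of a nil-fixing module for its inertia group $I\le A$. Sections 3–6 prove:

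**Theorem 2.1.** *Every non-abelian simple group is good.*

*Proof of Theorem A.* Clearly (c) implies (b). Assume (b). A normal $p$-subgroup of $G/N$ has a non-zero fixed space on $V$. This space is $G$-invariant, so it is $V$, and the subgroup is trivial. This gives (a).

For (a)⇒(c) we may assume $N=1$. Nil-fixing modules are closed under pullback along homomorphisms and under tensor products. They are also closed under induction, since $V^{H\cap K}$ embeds in $(\operatorname{Ind}_K^GV)^H$ by Mackey's formula.

Let $M_1,\dots,M_m$ be the minimal normal subgroups of $G$. They are non-abelian. Put $M=M_1\times\dots\times M_m$ and choose one simple factor $S_i$ of each $M_i$. Theorem 2.1 gives a character $\theta_i$ of $S_i$ and a nil-fixing module $V_i$ for its inertia group $I_i$.

Let $\vartheta\in\operatorname{Irr}(M)$ have component $\theta_i$ on each $S_i$ and be trivial on all other simple factors. Its inertia group $K$ in $G$ normalizes each $S_i$, since $S_i$ is the only factor of $M_i$ outside $\ker\vartheta$. Conjugation therefore gives homomorphisms $K\to I_i$. The tensor product $W$ of the pullbacks of the $V_i$ is a nil-fixing $K$-module whose restriction to $M$ affords $\vartheta$.

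By Clifford's correspondence, $\operatorname{Ind}_K^GW$ is irreducible. It is nil-fixing, and it is faithful because no $M_i$ acts trivially. ∎

*Proof of Corollary B.* Put $e_H=|H|^{-1}\sum_{h\in H}h$. The hypothesis says that $e_{H_1'}\cdots e_{H_k'}(1-e_N)=0$. Averaging independently over the conjugates gives $c_1\cdots c_k(1-e_N)=0$, where $c_i$ is central and acts on an irreducible module $V$ as the scalar $\dim V^{H_i}/\dim V$. Choose $V$ nil-fixing with kernel the solvable radical. All these scalars are non-zero, so $N$ acts trivially on $V$. ∎

## 3. Tools

Throughout, $q=p^f$ with $p$ prime, and $[m]=(q^m-1)/(q-1)$. A *primitive prime divisor* of $p^m-1$ is a prime $\ell$ modulo which $p$ has order $m$; thus $\ell\equiv1\pmod m$. By Zsigmondy's theorem one exists for $m\ge2$, unless $p^m=2^6$, or $m=2$ and $p+1$ is a power of 2.

We use two elementary facts repeatedly.

* If $H\le A$ is nilpotent and a prime $\ell$ divides $|H|$ but not $|\operatorname{Out}S|$, then $Z(H)\cap S$ contains an element $z$ of order $\ell$.
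* If $z\in\mathrm{PGL}(W)$ has prime order $\ell$ not dividing the order of the group of scalars, then $z$ has a unique lift $\hat z$ of order $\ell$. Hence a semilinear map commuting with $z$ projectively commutes with $\hat z$.

Fix a prime $\ell$. Call a module **marked** if its reduction modulo $\ell$ has a trivial composition factor. Restrictions of marked modules are marked. So *every $\ell'$-subgroup has a non-zero fixed vector in a marked module*. This observation is well known; compare [MR, §2] and [DTZ, §2]. We combine it with control of the centralizers of elements of order $\ell$.

**Lemma 3.1.** *Suppose that $\ell\nmid|\operatorname{Out}S|$ and that $S$ has non-trivial cyclic Sylow $\ell$-subgroups. Then some non-trivial $\theta\in\operatorname{Irr}(S)$ extends to a marked module for its inertia group $I$.*

*Proof.* Let $\Psi_G$ be the character of the projective cover of the trivial module of $G$ in characteristic $\ell$. Its irreducible constituents are exactly the marked irreducible characters. Since $[\Psi_S,1_S]=1$ and $\ell\mid\Psi_S(1)$, there is a non-trivial constituent $\theta$. Decomposition numbers of blocks with cyclic defect groups are 0 or 1 [Da], so $[\Psi_S,\theta]=1$.

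As $\ell\nmid|I:S|$, we have $(\Psi_I)_S=\Psi_S$ (see Willems's formula $(*)$ in [MR, §2]). A constituent of $\Psi_I$ lying over $\theta$ therefore restricts to $\theta$. ∎

Call $T\le L$ **small in $L$** if $T$ has a non-zero fixed vector in every irreducible $L$-module.

**Lemma 3.2.** *Let $V$ be a marked $G$-module and $H\le G$. Then $V^H\ne0$ in each of the following cases.*

1. *$H\le K\le G$, where $K$ acts 2-transitively on a set with point stabilizers of $\ell'$-order, and $H$ is intransitive.*
2. *$H\le TD$, where $T$ is small in a subgroup $L\le G$, and $D$ is an $\ell'$-subgroup of $C_G(L)$.*

*Proof.* (1) A marked irreducible constituent of $V_K$ has a vector fixed by a point stabilizer. So it is the trivial module or the augmentation module. Both have $H$-fixed vectors.

(2) $V^D$ is a non-zero $L$-module. ∎

Let $d(L)$ be the least degree of a non-trivial irreducible character of $L$.

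**Lemma 3.3.** *Let $1\neq T\le L$ satisfy $C_L(t)=T$ for all $1\ne t\in T$, and put $w=|N_L(T):T|$. Then $T$ is small in $L$ if either*

1. *$d(L)\ge|T|\sqrt w$, or*
2. *$|T|$ is prime and $d(L)\ge|T|$.*

*Proof.* Let $1\ne\chi\in\operatorname{Irr}(L)$.

(1) Distinct conjugates of $T\setminus\{1\}$ are disjoint, so $[\chi,\chi]=1$ gives $\sum_{t\ne1}|\chi(t)|^2<w|T|$. By Cauchy–Schwarz, $|\sum_{t\ne1}\chi(t)|<|T|\sqrt w\le\chi(1)$.

(2) By Brauer's theorem [Br], on $T\setminus\{1\}$ the character $\chi$ is zero or, up to sign, a sum of distinct linear characters of $T$. So the multiplicities of the linear characters in $\chi_T$ differ by at most 1. If $1_T$ does not occur, then $\chi(1)\le|T|-1$. ∎

## 4. Alternating and linear groups are good

### 4.1. $A_n$ with $n\ge5$, $n\ne6$

Let $V$ be the $S_n$-module labelled by $(n-2,2)$. It is irreducible on $A_n$. For $H\le S_n$, $\dim V^H$ is the number of $H$-orbits on unordered pairs minus the number $k$ of $H$-orbits on points.

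Let $H$ be nilpotent, with $a$ orbits of size at least 2 and $b$ orbits of size at least 4. A transitive nilpotent group is imprimitive or cyclic of prime order, so an orbit of size at least 4 carries at least two orbits of pairs. Hence
$$\dim V^H\ge\binom k2+a+b-k.$$
If $k\le2$, then $a+b\ge2$. If $k=3$, then $a\ge1$. If $k\ge4$, then $\binom k2>k$. In all cases $V^H\ne0$.

The group $A_6=\mathrm{PSL}_2(9)$ is covered next.

### 4.2. $\mathrm{PSL}_2(q)$ with $q\ge5$

*Case $q\equiv1\pmod4$.* Let $\pi$ be the permutation character of $A=\mathrm{P\Gamma L}_2(q)$ on the projective line. Let $\varepsilon$ be the linear character with kernel $\mathrm{P\Sigma L}_2(q)$. Let $V$ afford $(\pi-1)\varepsilon$, which is irreducible on $S$, and let $H\le A$ be nilpotent.

Suppose $\varepsilon_H\ne1$. Since $\binom{q+1}2$ is odd, we may assume that the Sylow 2-subgroup of $H$ stabilizes $\{0,\infty\}$. Its elements fixing the point 1 have the form $u\mapsto u^{\pm p^i}$, and these lie in $\ker\varepsilon$ because $-1$ is a square. As $H$ is nilpotent, the whole stabilizer of 1 in $H$ lies in $\ker\varepsilon$. Thus $\dim V^H=[\pi_H,\varepsilon_H]>0$.

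Suppose $\varepsilon_H=1$. We must show that $H$ is intransitive. Otherwise $H$ has a central element $z$ whose order is a primitive prime divisor of $p^{2f}-1$. Its lift is irreducible over $\mathbb F_p$, so $C_A(z)$ is a Singer cycle of order $q+1$. This meets $\ker\varepsilon$ in a group of order $(q+1)/2$, a contradiction.

*Case $q\not\equiv1\pmod4$.* Let $r=(q-1)/\gcd(2,q-1)$, which is odd and at least 3. Let $\lambda$ be a linear character of order $r$ of a Borel subgroup of $\mathrm{PGL}_2(q)$, and let $V$ be the induced module. Its restriction to $S$ affords an irreducible principal series character $\theta$, which determines $\lambda^{\pm1}$.

If $I>\mathrm{PGL}_2(q)$, then $r\mid p^i\pm1$ for a proper divisor $i$ of $f$. This is impossible, since $f>1$ implies $r>\sqrt q+1$. So $I=\mathrm{PGL}_2(q)$.

Let $H\le I$ be nilpotent. Its Hall $\{2,p\}'$-subgroup is trivial or centralizes a non-trivial semisimple element of odd order. So it lies in a torus, and acts freely outside at most two points. Hence some point stabilizer in $H$ has order prime to $r$, and Mackey's formula gives $V^H\ne0$.

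### 4.3. $\mathrm{PSL}_3(q)$

The group $A$ acts on the flags $(x,X)$ of the projective plane. Let $V$ consist of the functions on flags with zero sum at every point and at every line. This $A$-module extends the Steinberg module. Suppose that $H\le A$ is nilpotent and $V^H=0$.

The incidence graph is bipartite and $(q+1)$-regular, so it has a perfect matching $M$, and $1-(q+1)1_M\in V$. The indicator of any $H$-orbit $O$ on flags is orthogonal to $V$. Hence $|O|=(q+1)|O\cap M|$, and $q+1$ divides $|H|$.

Now $|A:\mathrm{PGL}_3(q)|=2f<q+1$. So $Z(H)\cap\mathrm{PGL}_3(q)$ contains an element $z$ of prime order dividing $q+1$. If this order is odd, $z$ has a unique fixed point $x_0$ and a unique fixed line $X_0$. If it is 2, then $z$ is a homology; let $x_0$ and $X_0$ be its centre and axis. In both cases $x_0\notin X_0$, and $H$ stabilizes $\{x_0,X_0\}$.

Define $F(x,X)=0$ if $x=x_0$ or $X=X_0$. Otherwise let $F(x,X)$ be $q(q-1)$, $-q$ or $1$, according as both, one or neither of the conditions $x\in X_0$ and $x_0\in X$ hold. The sum of $F$ at $x_0$ is 0. At a point of $X_0$ it is $q(q-1)-(q-1)q=0$. At any other point it is $-q+q=0$. The same holds dually. So $0\ne F\in V^H$, a contradiction.

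### 4.4. $\mathrm{PSL}_n(q)$ with $n\ge4$

The group $A$ acts on the set $\Omega$ of incident point–hyperplane pairs. In terms of unipotent characters, the permutation character of $\mathrm{GL}_n(q)$ on $\Omega$ is
$$1+2\chi^{(n-1,1)}+\chi^{(n-2,2)}+\chi^{(n-2,1,1)}.$$
The four constituents are irreducible on $S$, and their degrees have $p$-parts $1,q,q^2,q^3$. Thus $\mathbb C\Omega=\mathbb C\oplus V\oplus V'$ as an $A$-module, where $V$ is the $\chi^{(n-2,2)}$-component. We show that $V$ is nil-fixing. (This character is used for Sylow 2-subgroups in [DTZ].)

Let $\ell$ be a primitive prime divisor of $p^{f(n-1)}-1$, or $\ell=7$ if $q^{n-1}=64$. Then $\ell\nmid 2f(q-1)$, and the order $e$ of $q$ modulo $\ell$ satisfies $e\ge3$ and $e\mid n-1$.

*Step 1: $V$ is marked.* Since $\ell$ divides $|\Omega|=[n][n-1]$, the module $\mathbb F_\ell\Omega$ has at least two trivial composition factors. By [FS], two unipotent characters of $\mathrm{GL}_n(q)$ lie in the same $\ell$-block exactly when their partitions have the same $e$-core, that is, the same multiset of contents modulo $e$.

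Passing from $(n)$ to $(n-1,1)$ replaces a residue $0$ by $-1$. Passing to $(n-2,1,1)$ replaces $\{0,-1\}$ by $\{-1,-2\}$. So neither character is in the principal block. Thus $V'$ is not marked, and $V$ is.

It now suffices to find a non-zero $C_A(z)$-fixed vector in $V$ for each $z\in S$ of order $\ell$.

*Step 2: a fixed function.* Let $F(x,X)$ be the number of signs for which $z^{\pm1}x\subset X$. Collineations commuting with $z$ preserve these two conditions, and dualities commuting with $z$ interchange them. So $F$ is $C_A(z)$-invariant. Suppose that its component in $V$ is zero.

Let $\mathcal L$ be the set of projective lines, and let $Y\subset\mathbb C\mathcal L$ consist of the functions $l\mapsto\sum_{x\in l}a(x)$, where $a$ is a function on points. The quotient $\mathbb C\mathcal L/Y$ affords $\chi^{(n-2,2)}$. By equivariance, the function
$$l\longmapsto\sum_{x\subset l\subset X}F(x,X)=2(q+1)[n-3]+2q^{n-3}g(l),\qquad g(l)=\#\{x\in l: zx\in l\},$$
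lies in $Y$. Since $Y$ contains the constants, $g(l)=\sum_{x\in l}a(x)$ for some $a$.

*Step 3: a contradiction.* As $n\equiv1\pmod e$, there is a $\hat z$-invariant subspace $x_0\oplus U$, where $x_0$ is a fixed point and $U$ is irreducible of dimension $e$. Restrict to this subspace. Call a point *generic* if it is not $x_0$ and does not lie in $U$. Call a line *generic* if it neither contains $x_0$ nor lies in $U$.

The group $\mathbb F_q[\hat z|_U]^\times$, acting trivially on $x_0$, preserves $g$. It is transitive on the points of $U$ and on the $q^e-1$ generic points. Averaging, we may take $a$ constant on each of these two sets. A generic line has one point in $U$ and $q$ generic points, so $g$ is constant on generic lines.

The generic lines with $g>0$ are exactly the lines $x+zx$ with $x$ generic. Their number lies between 1 and $q^e-1=[e](q-1)$. But there are $[e](q^{e-1}-1)$ generic lines, and $e\ge3$. So $g$ is not constant on them, a contradiction.

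## 5. The other classical groups

Let $S$ be one of the simple groups $\mathrm{PSp}_n(q)$ $(n\ge4)$, $\mathrm{PSU}_n(q)$ $(n\ge3)$, or $\mathrm{P\Omega}^\epsilon_n(q)$ ($n\ge7$, with $q$ odd if $n$ is odd). We treat $\mathrm{PSU}_4(2)$ as $\mathrm{PSp}_4(3)$, and postpone $\mathrm{Sp}_4(2^f)$, $\mathrm{Sp}_6(2)$ and $\mathrm{P\Omega}_8^+(q)$ to Section 6. Then $A$ is the projective semisimilarity group of the natural module $W$. Let $\beta$ be the associated bilinear or Hermitian form.

Define $k$ as follows, and put $\omega=q^k+1$.

| Type | $\mathrm{Sp}_n,\ \Omega_n^-$ | $\Omega_n$, $n$ odd | $\Omega_n^+$ | $\mathrm{SU}_n$ |
|---|---|---|---|---|
| $k$ | $n/2$ | $(n-1)/2$ | $n/2-1$ | largest odd integer $\le n$ |

Let $\mathcal P$ be the set of singular points. If $\Pi$ is the point set of a maximal totally singular subspace, then $|\mathcal P|=\omega|\Pi|$. Let $V\subset\mathbb C\mathcal P$ be the $A$-module spanned by the zero-sum functions $1-\omega1_\Pi$.

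The module $V$ is irreducible for $S$. For $\mathrm{PSU}_3(q)$ this follows from 2-transitivity. Otherwise $S$ has rank 3 on $\mathcal P$, and the three eigenspaces of the collinearity graph are its irreducible constituents. The number of points of $\Pi$ collinear with a given point depends only on whether that point is in $\Pi$. So the functions $1-\omega1_\Pi$ lie in one eigenspace.

Suppose that $H\le A$ is nilpotent and $V^H=0$. Then every $H$-orbit $O\subset\mathcal P$ satisfies
$$|O|=\omega\,|O\cap\Pi|\quad\text{for every }\Pi.\tag{1}$$
Let $\ell$ be a primitive prime divisor of $p^{2kf}-1$; the exceptions to Zsigmondy's theorem have been excluded. Then $\ell\mid\omega$ and $\ell\nmid2f(q^2-1)$. So $H$ has a central element $z\in S$ of order $\ell$, and its lift $\hat z$ is an isometry.

Every non-trivial irreducible $\mathbb F_p\langle\hat z\rangle$-module has $q^{2k}$ elements, and $|W|\le q^{2k+2}<q^{4k}$. Hence the non-degenerate subspace $U=[W,\hat z]$ is irreducible over $\mathbb F_p$. The scalars and the lifts of elements of $H$ therefore act on $U$ as elements of the field $E=\mathbb F_p[\hat z|_U]\cong\mathbb F_{q^{2k}}$. In particular these lifts commute with scalars, so they are similarities.

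Since $\hat z^{-1}=\hat z^{q^k}$, the adjoint of $a\in E$ is $a^{q^k}$. A similarity $a\in E$ thus satisfies $a^\omega\in\mathbb F_q^\times$, and there are at most $\omega(q-1)$ such elements. Factoring out scalars, we see that every $H$-orbit on the points of $U$ has size at most $\omega$, and at most $\omega/(q+1)$ in the unitary case.

In the unitary case $U$ contains singular points, and this contradicts (1).

In the other cases, the Chevalley–Warning theorem gives a non-zero singular $u\in U$ with $\beta(u,\hat zu)=0$. Indeed, this is one quadratic equation in $2k\ge4$ variables in the symplectic case, and two quadratic equations in $2k\ge6$ variables in the orthogonal case. The distinct points $\langle u\rangle$ and $\langle\hat zu\rangle$ lie in a common orbit $O$ and a common $\Pi$. Now (1) gives $|O|\ge2\omega$, a contradiction.

Thus $S$ is good. For $\mathrm{PSU}_3(q)$, $V$ is the augmentation module, so we have also shown:

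**(5.1)** *For $q>2$, no nilpotent subgroup of $\operatorname{Aut}(\mathrm{PSU}_3(q))$ is transitive on the $q^3+1$ singular points.*

## 6. The remaining groups

In each case we choose a prime $\ell$ to which Lemma 3.1 applies, and let $\theta$, $I$ and $V$ be as in that lemma. Fix $z\in S$ of order $\ell$. The $\ell'$-subgroups of $I$ have fixed vectors in $V$, and all subgroups of order $\ell$ are $S$-conjugate. So it suffices to prove
$$V^H\ne0\quad\text{for every nilpotent }H\le C_I(z).$$

### 6.1. Sporadic groups, the Tits group and $\mathrm{Sp}_6(2)$

For the following groups, [ATLAS] shows that $C_A(z)=\langle z\rangle$ and gives the stated value of $d(S)$.

| $S$ | $\ell$ | $d(S)$ | $S$ | $\ell$ | $d(S)$ | $S$ | $\ell$ | $d(S)$ |
|---|---|---|---|---|---|---|---|---|
| $M_{11}$ | 5 | 10 | $Suz$ | 13 | 143 | $Fi_{24}'$ | 29 | 8671 |
| $M_{12}$ | 11 | 11 | $Co_1$ | 23 | 276 | $HN$ | 19 | 133 |
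| $M_{22}$ | 11 | 21 | $Co_2$ | 23 | 23 | $Ly$ | 67 | 2480 |
| $M_{23}$ | 11 | 22 | $Co_3$ | 23 | 23 | $Th$ | 31 | 248 |
| $M_{24}$ | 23 | 23 | $He$ | 17 | 51 | $B$ | 47 | 4371 |
| $J_1$ | 19 | 56 | $Ru$ | 29 | 378 | $M$ | 71 | 196883 |
| $J_3$ | 19 | 85 | $O'N$ | 31 | 10944 | ${}^2F_4(2)'$ | 13 | 26 |
| $J_4$ | 43 | 1333 | $Fi_{22}$ | 13 | 78 | $\mathrm{Sp}_6(2)$ | 7 | 7 |
| $HS$ | 11 | 22 | $Fi_{23}$ | 23 | 782 | | | |

In every case $d(S)\ge\ell$. By Lemma 3.3(2), $\langle z\rangle$ is small in $S$, so $S$ is good.

For $J_2$ take $\ell=7$, and for $McL$ take $\ell=11$. Here $C=C_A(z)$ is cyclic of order $2\ell$. Its involution has centralizer in $A$ of order $672$ or $15840$, respectively. Its other non-identity elements have centralizer $C$. Let $\chi$ be the character of $V$. The bound $|\chi(h)|^2\le|C_A(h)|$ shows that $\sum_{1\ne h\in H}|\chi(h)|$ is at most
$$\sqrt{672}+12\sqrt{14}<71,\qquad\text{respectively}\qquad\sqrt{15840}+20\sqrt{22}<220.$$

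The group $J_2$ has one class of elements of order 7, so its principal block has no exceptional characters and $\Psi_S=1+\theta$. Thus $\theta(1)\equiv-1\pmod7$. This excludes the non-trivial degrees below 90, which are $14,21,36,63,70$. For $McL$, the only non-trivial degree below 231 is 22, which has 11-defect zero. So $\theta(1)\ge90$, respectively $\theta(1)\geq231$, and $V^H\ne0$.

### 6.2. Groups in which $C_S(z)$ is a cyclic torus

For the simple groups in the next table, let $\ell$ be a primitive prime divisor of $p^{ef}-1$. Here $\Phi_m$ denotes the $m$th cyclotomic polynomial.

| $S$ | $e$ | order of $T$ | $w$ | order of $\operatorname{Out}S$ |
|---|---|---|---|---|
| ${}^2B_2(q)$, $q\ge8$ | 4 | $q\pm\sqrt{2q}+1$ | 4 | $f$ |
| ${}^2G_2(q)$, $q\ge27$ | 6 | $q\pm\sqrt{3q}+1$ | 6 | $f$ |
| ${}^2F_4(q)$, $q\ge8$ | 12 | $q^2+q+1\pm\sqrt{2q}(q+1)$ | 12 | $f$ |
| ${}^3D_4(q)$ | 12 | $q^4-q^2+1$ | 4 | $3f$ |
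| $\mathrm{Sp}_4(q)$, $q\ge4$ even | 4 | $q^2+1$ | 4 | $2f$ |
| $G_2(q)$, $q\ge3$ | 6 | $q^2-q+1$ | 6 | $f$, or $2f$ if $p=3$ |
| $F_4(q)$ | 12 | $q^4-q^2+1$ | 12 | $f$, or $2f$ if $p=2$ |
| $E_8(q)$ | 30 | $\Phi_{30}(q)$ | 30 | $f$ |

We use the following standard facts; see [GM] for the tori and [Wi, Ko] for the last assertion. The group $T=C_S(z)$ is a cyclic maximal torus of the stated odd order, with the sign chosen so that $\ell$ divides it. We have $|N_S(T):T|=w$. Except possibly for $G_2(q)$, $C_S(t)=T$ for all $1\ne t\in T$.

The standard Frobenius map sends $z$ to a conjugate of $z^p$ in the ambient simply connected algebraic group. The centralizer of $z$ there is connected, so by Lang's theorem $z$ and $z^p$ are $A$-conjugate. Hence $|N_A(\langle z\rangle):C_A(z)|\ge ef$, and
$$|C_A(z):T|\le\frac{w\,|\operatorname{Out}S|}{ef}.\tag{2}$$
The right side is 1, except for $\mathrm{Sp}_4(2^f)$, $G_2(3^f)$ and $F_4(2^f)$, where it is 2.

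*Case $H\le T$.* For ${}^2B_2(q)$ and ${}^2G_2(q)$, apply Lemma 3.2(1) to the 2-transitive action of $S$ on $q^2+1$, respectively $q^3+1$, points. For $G_2(q)$, the torus $T$ lies in a subgroup $\mathrm{SU}_3(q)$, and the same lemma applies to its action on $q^3+1$ points.

For four further families, the Landazuri–Seitz bounds [LS] and Lemma 3.3 show that $T$ is small in $S$.

* $\mathrm{Sp}_4(q)$ has $d(S)\ge q(q-1)^2/2$. This is at least $2|T|$ for $q\ge8$. For $q=4$ it is 18, and $|T|=17$ is prime.
* ${}^3D_4(q)$ has $d(S)\ge q^3(q^2-1)$. This is at least $2|T|$ for $q\ge3$. For $q=2$ it is 24, and $|T|=13$ is prime.
* ${}^2F_4(q)$ has $d(S)\ge q^4$ and $|T|\le2q^2$.
* $E_8(q)$ has $d(S)\ge q^{27}$ and $|T|\le2q^8$.

For $F_4(q)$, the torus $T$ lies in a subgroup ${}^3D_4(q)$, in which it is small.

*Case $H\not\le T$.* By (2), and since $|T|$ is odd and $H$ is nilpotent, we have $H\le C_T(\delta)\times\langle\delta\rangle$ for an involution $\delta\in H\setminus S$. Here $S=X(q)$ is one of the three exceptions above.

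By [GLS, Proposition 4.9.1], $\delta$ is conjugate to a standard field or graph-field automorphism. So $L=C_S(\delta)$ is $X(\sqrt q)$ or the twisted group ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$, respectively. The first is impossible because $\ell$ divides $|L|$. Note that $C_T(\delta)=C_L(z)$.

If $L$ is ${}^2B_2(q)$ or ${}^2G_2(q)$, including ${}^2G_2(3)$, apply Lemma 3.2(1) to $L\times\langle\delta\rangle$, with $\delta$ acting trivially. If $L={}^2F_4(q)$, then $C_L(z)$ is small in $L'$, by the previous case or by §6.1. Apply Lemma 3.2(2) with $D=\langle\delta\rangle$.

### 6.3. $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, and $\mathrm{P\Omega}_8^+(q)$ with $q>2$

Write $S=(\mathbf G^F)'$ with $\mathbf G$ adjoint. There is an $F$-stable subsystem subgroup $\mathbf L$, with $\mathbf Z=C_{\mathbf G}(\mathbf L)^\circ$, as in the table below. For the exceptional types see [LSS, Table 5.1]. For $D_4$ use $\mathrm{GU}_3(q)\times\mathrm{GU}_1(q)\le\mathrm{GU}_4(q)$.

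| $S$ | $e$ | $L=\mathbf L^F$ | $\mathbf Z$ |
|---|---|---|---|
| $\mathrm{P\Omega}_8^+(q)$ | 6 | $\mathrm{SU}_3(q)$ | torus with order polynomial $\Phi_2^2$ |
| $E_6(q)$ | 12 | ${}^3D_4(q)$ | torus with order polynomial $\Phi_3$ |
| ${}^2E_6(q)$ | 12 | ${}^3D_4(q)$ | torus with order polynomial $\Phi_6$ |
| $E_7(q)$ | 12 | ${}^3D_4(q)$ | type $A_1^3$ |

Let $\ell$ be a primitive prime divisor of $p^{ef}-1$. Then $\ell\ge7$ and $\ell\nmid|\operatorname{Out}S|$. The polynomial $\Phi_e$ divides the order polynomial of $\mathbf G$ exactly once. So the Sylow $\ell$-subgroups are cyclic, and $|A|_\ell=|L|_\ell$. Take $z$ in a maximal torus $\mathbf T$ of $\mathbf L$ with order polynomial $\Phi_e$.

*Claim: $C_A(z)$ normalizes $L$.* Since $\ell$ is a good prime, $\mathbf C=C_{\mathbf G}(z)^\circ$ is a Levi subgroup [CE, Chapter 13]. Its centre is connected and contains $z$, so it contains a non-trivial $\Phi_e$-torus. That torus commutes with $\mathbf T$, and so equals $\mathbf T$, because $\Phi_e$ occurs only once. Hence $\mathbf C=C_{\mathbf G}(\mathbf T)=\mathbf T\mathbf Z$.

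Every automorphism of $S$ is induced by a bijective endomorphism of $\mathbf G$ commuting with $F$ [GLS, §2.5]. If it fixes $z$, it stabilizes $\mathbf C$. It then stabilizes $\mathbf Z$, which is $[\mathbf C,\mathbf C]$ in the last row, and the largest $\Phi_2$-, $\Phi_3$- or $\Phi_6$-subtorus of $\mathbf C$ in the other rows. So it stabilizes $\mathbf L$, the derived group of $C_{\mathbf G}(\mathbf Z)^\circ$. This proves the claim.

If $L={}^3D_4(q)$, then by (2) the centralizer of $z$ in $\operatorname{Aut}(L)$ is $T=C_L(z)$. Hence $H\le T\times C_I(L)$. The group $C_I(L)$ has $\ell'$-order, since $|A|_\ell=|L|_\ell$, and $T$ is small in $L$ by §6.2. Lemma 3.2(2) applies.

If $L=\mathrm{SU}_3(q)$, then $LH$ acts 2-transitively on the $q^3+1$ Sylow $p$-subgroups of $L$, with point stabilizers of $\ell'$-order. By (5.1), $H$ is intransitive. Lemma 3.2(1) applies.

### 6.4. $\Omega_8^+(2)$

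Take $\ell=7$, so that $C_S(z)=\langle z\rangle$. We have $A=S\rtimes\Gamma$, where $\Gamma\cong S_3$ is the group of graph automorphisms. It centralizes a subgroup $L=G_2(2)$, and we may take $z\in L$. Then $C_A(z)=\langle z\rangle\times\Gamma$.

Let $L\times\Gamma$ act through the 2-transitive action of $L$ on 28 points. The point stabilizers have order prime to 7, and $H$ is intransitive. Apply Lemma 3.2(1) to $LH$.

By the classification of finite simple groups, this completes the proof of Theorem 2.1, and hence of Theorem A and Corollary B. ∎

## 7. Proof of Theorem C

For each non-sporadic simple group $S$ we find a Sylow subgroup $P$ and a non-zero module with no non-zero $P$-fixed vector. Every irreducible constituent of that module has $\alpha>1$. Groups of prime order are clear.

**Groups of Lie type.** If every irreducible character occurs in $1_P^S$, then
$$\sum_{\chi\in\operatorname{Irr}(S)}\chi(1)\le|S:P|.\tag{3}$$
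Suppose that $S$ is not the Tits group. Write $S=\mathbf G^F/Z(\mathbf G^F)$ with $\mathbf G$ simply connected, and let $P$ be a Sylow subgroup in the defining characteristic. Gelfand–Graev characters are multiplicity-free ([Ca, §8.1], [DM, Chapter 14]). Hence $P$ has a non-trivial linear character $\psi$ such that $\psi^S$ is multiplicity-free. This character has degree $|S:P|$ and does not contain $1_S$, which contradicts (3).

The Tits group has $1755+11700$ involutions, and its Sylow 2-subgroups have index $8775$ [ATLAS]. By the Frobenius–Schur formula, the sum of the character degrees exceeds the number of involutions. So (3) fails again.

**Alternating groups.** Let $n\ge5$ have $s$ ones in its binary expansion; then $n\ge2s+1$. A Sylow 2-subgroup $Q$ of $S_n$ is the product of the automorphism groups of $s$ complete rooted binary trees, whose leaves are the $n$ points.

We first check that $(\Lambda^j\mathbb C^n)^Q=0$ for $j>s$; compare the hook computation in [LO]. Given a set $J$ of $j$ leaves, choose a minimal full subtree containing at least two points of $J$. Each of its two branches contains exactly one point of $J$. Some element of $Q$ supported on this subtree interchanges these two points, and so negates the basis wedge indexed by $J$. Thus every basis wedge has $Q$-average zero.

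Let $V_0$ be the augmentation module of $S_n$, and put $E=\Lambda^sV_0$. Then $E$ is a summand of $\Lambda^{s+1}\mathbb C^n$, and $E\otimes\mathrm{sgn}\cong\Lambda^{n-1-s}V_0$ is a summand of $\Lambda^{n-s}\mathbb C^n$. Neither has a non-zero $Q$-fixed vector. Therefore $E^{Q\cap A_n}=0$. ∎
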